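\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\D}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\bR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\fc}{\mathfrak c}
\newcommand{\dm}{{\partial M}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Almost minimal boundaries and the Bartnik quasi-local mass conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
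Let $\g$ and $H>0$ be the induced metric and mean curvature of the boundary of a Riemannian 3-ball of non-negative scalar curvature, and let $\delta(\g)$ be a scale-invariant measure of the deviation of $\g$ from a round metric. We prove that if $\|H\|_{L^2}<c_0\,\delta(\g)$, with $c_0$ a universal constant, then the Bartnik mass is not attained and the data $(\g,H)$ have no static vacuum extension. Such bodies form an open and $C^0$-dense set.

This proves a conjecture of Anderson and Jauregui for every non-round $\g$. It was previously known, without a quantitative threshold, when the Gauss curvature is a Morse function or the extension is outer-minimizing. The proof rests on a stability estimate of optimal order for the boundary metric in Bray's mass-capacity inequality.
\end{abstract}

\maketitle

\section{Introduction}

Bartnik \cite{Ba1} proposed to measure the mass of a bounded region by the least total mass of an isolated system containing it. A basic question about this definition is whether the least value is attained. In this paper we give a general obstruction, in the form of an inequality between two scale-invariant quantities on the boundary of the region.

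By a \emph{body} we mean a closed 3-ball $\Om$ with a smooth metric $g_\Om$ of non-negative scalar curvature and positive boundary mean curvature $H$. If $\g$ is the induced metric on $\partial\Om\cong S^2$, then $(\g,H)$ is the \emph{Bartnik boundary data} of $\Om$. Let $M$ be the complement of an open ball in $\bR^3$, and let $\cP(M)$ be the set of smooth asymptotically flat (AF) metrics on $M$ with non-negative, integrable scalar curvature. An \emph{extension} of $\Om$ is a metric $g\in\cP(M)$ with
\begin{equation}\label{bc}
\g_{\dm}=\g,\qquad H_{\dm}\le H,
\end{equation}
where $H_\dm$ is computed with the normal pointing into $M$. The Bartnik mass $m_B(\Om)$ is the infimum of the ADM mass over all extensions satisfying a no-horizon condition. We consider three such conditions, each giving its own version of $m_B$.
\begin{itemize}
\item[(H1)] No compact immersed minimal surface in $M$ surrounds $\dm$ (Anderson--Jauregui \cite{AJ}).
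\item[(H2)] $\dm$ is strictly outer-minimizing: enlarging $\Om$ by a bounded subset of $M$ of positive volume strictly increases the perimeter (cf.~Bray \cite{Br}).
\item[(H3)] $g_\Om$ and $g$ join to form a smooth metric on $\bR^3$ without compact minimal surfaces (cf.~Bartnik \cite{Ba1}).
\end{itemize}

We recall Bartnik's conjectures \cite{Ba1}, \cite{Ba2}, numbered as in \cite{AJ}.

\medskip
\noindent{\bf Conjecture I.} Every body has an extension without horizons.

\smallskip
\noindent{\bf Conjecture II.} For every body, some extension without horizons has ADM mass $m_B(\Om)$.

\smallskip
\noindent{\bf Conjecture III.} Every pair $(\g,H)$ on $S^2$ with $H>0$ is induced on $\dm$ by a unique AF solution $(g,u)$ of the static vacuum Einstein equations
\begin{equation}\label{stat}
u\Ric_g=D^2u,\qquad \D u=0,\qquad u>0,\qquad u\to1\ \text{at infinity}.
\end{equation}

\smallskip

There is positive evidence near the standard solutions. Static extensions exist for data near Euclidean data \cite{AH1} and near Schwarzschild spheres \cite{AAEH}. An--Huang \cite{AH2} have recently shown that the nearly Euclidean ones minimize the mass locally.

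The first counterexamples to Conjecture II were found by Anderson and Jauregui \cite[Theorem 1.2]{AJ}. They are flat balls immersed in $\bR^3$ whose boundary touches itself, and their Bartnik mass is zero. The same paper predicts a second regime of failure. Black hole uniqueness \cite{BM}, \cite{Mi1} shows that the data $(\g,0)$ have a static extension only if $\g$ is round. Conjecture 5.3 of \cite{AJ} asserts that for every non-round $\g$, non-existence persists for an open set of positive $H$ accumulating at $0$.

The difficulty is that $(\g,H)$ gives no evident control on the geometry of an extension near $\dm$. For outer-minimizing extensions, the compactness theorem of Anderson--Khuri \cite{AK} supplies this control. It yields non-existence of such static extensions, and of minimizers under (H2), when $H$ is pointwise small; see \cite[\S5]{AJ} and \cite[Proposition 3.1]{A1}. Without this assumption, the best result we know is due to Anderson \cite[Theorem 1.1]{A2}: if the Gauss curvature $K_\g$ is a Morse function, there is an $H_0(\g)>0$ such that $(\g,H)$ has no static extension when $0<H<H_0(\g)$. Since minimizers under (H1) are static \cite[Theorem 1.1]{AJ}, this also gives counterexamples to Conjecture II.

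\medskip

To state our results, define for a metric $\g$ on $S^2$
\begin{equation}\label{delta}
\delta(\g)=\inf\Big\{\frac1{\area(\bar\g)}\int_{S^2}\min\{1,v^2\}\,dA_{\bar\g}\ :\ \g=e^{2v}\bar\g,\ \bar\g\ \text{round}\Big\}.
\end{equation}
Here a round metric is one of constant curvature, of any radius. The number $\delta(\g)\in[0,1]$ is invariant under scaling and diffeomorphisms, depends continuously on $\g$, and vanishes exactly when $\g$ is round (Lemma \ref{lem_delta}). The norm $\|H\|_{L^2}$, taken with respect to $\g$, is also scale-invariant.

\begin{theorem}\label{thm_II}
There is a universal constant $c_0>0$ such that Conjecture II is false, under each of {\rm(H1)--(H3)}, for every body with
\begin{equation}\label{small}
\|H\|_{L^2}<c_0\,\delta(\g).
\end{equation}
There is not even a local minimizer: any extension satisfying one of these conditions can be deformed, keeping it fixed near $\dm$, through extensions of strictly smaller mass satisfying the same condition.

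The bodies satisfying \eqref{small} form a $C^2$-open and $C^0$-dense subset of the space of all bodies.
\end{theorem}

As the deformation is trivial near $\dm$, the theorem also holds if equality is required in \eqref{bc}. In Section 5 we exhibit an open set of bodies satisfying \eqref{small} for which all three masses are finite, and examples with positive sectional curvature and strictly convex boundary.

For Conjecture III we obtain a quantitative form of black hole uniqueness. Write $H_+=\max\{H,0\}$.

\begin{theorem}\label{thm_III}
The boundary data $(\g,H)$ of any AF solution of \eqref{stat} on $M$ satisfy
$$\|H_+\|_{L^2}\ge c_0\,\delta(\g).$$
In particular, a metric $\g$ admits static vacuum extensions with arbitrarily small $H>0$ if and only if it is round.
\end{theorem}

This proves \cite[Conjecture 5.3]{AJ} in full, and settles the open problem stated after \cite[Proposition 3.1]{A1}. It improves \cite[Theorem 1.1]{A2} in three ways. The Morse condition is replaced by the necessary condition that $\g$ be non-round. Only the $L^2$ norm of $H_+$ needs to be small, so $H$ may change sign or be large on small sets. Finally, the threshold is a universal multiple of an explicit invariant of $\g$.

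\medskip

Both theorems follow from an estimate which does not involve the static equations. For $g\in\cP(M)$, let $m$ be the ADM mass and $\fc$ the capacity of $\dm$. When $\dm$ is minimal, Bray \cite{Br} proved that $m\ge\fc$, with equality only for the Schwarzschild metrics. Miao \cite{Mi2} proved in general that $m/\fc\ge1-\|H_\dm\|_{L^2}/\sqrt{16\pi}$. We show that the boundary metric is stable in these inequalities.

\begin{theorem}\label{thm_stab}
There is a universal constant $C_0$ with the following property. Suppose $g\in\cP(M)$ induces the data $(\g,H)$ on $\dm$, and for some $\e>0$,
\begin{equation}\label{hyp}
\|H_+\|_{L^2}\le\e,\qquad m\le(1+\e)\,\fc .
\end{equation}
Then $\delta(\g)\le C_0\,\e$.
\end{theorem}

No curvature bound, no-horizon condition or outer-minimizing condition is assumed. The order $\e$ is optimal (Remark \ref{rem_sharp}). There is no analogous statement for the Penrose inequality, since Mantoulidis--Schoen \cite{MS} showed that it is almost saturated by horizons far from round. The link with Theorems \ref{thm_II} and \ref{thm_III} is that static solutions and mass minimizers both satisfy $m\le\fc$. For static solutions this was observed by Miao \cite{Mi2}.

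The proof of Theorem \ref{thm_stab} uses Witten's method \cite{W} with a spectral boundary condition, as introduced by Herzlich \cite{He}. We apply it after a conformal change by the capacity potential, as in \cite{BM}, \cite{Br} and, closest to our setting, Raulot \cite{R}. The new step is to weight the boundary condition by the normal derivative of the potential. Combined with an inequality of Miao, this forces almost equality in B\"ar's eigenvalue estimate for a metric conformal to $\g$, and that metric is then almost round. The conformal factor is recovered from the length of the Witten spinor, through a trace inequality valid for every metric on $M$. Thus we never need to control the geometry near $\dm$.

\medskip

The paper is organized as follows. Section 2 relates minimizers and static solutions to the capacity, and records the basic properties of $\delta$. Section 3 contains two results on the Dirac operator. The three theorems are proved in Section 4, except for the density statement, which is proved in Section 5 along with the examples.

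\section{Mass minimizers and the boundary capacity}

Let $\Si=\dm$, let $N$ be the unit normal pointing into $M$, and let $s$ denote scalar curvature. Metrics are smooth up to $\Si$ (but see Remark \ref{rem_reg}). As in \cite{AJ}, AF means that $g_{ij}-\delta_{ij}$ lies in the weighted H\"older space $C^{3,\alpha}_\tau$, for some $\tau\in(\frac12,1)$.

The \emph{capacity potential} $\f$ is the harmonic function with $\f=0$ on $\Si$ and $\f\to1$ at infinity. The capacity $\fc$ is determined by $\f=1-\fc/r+O(r^{-1-\tau})$. By the Hopf lemma and the divergence theorem,
\begin{equation}\label{p}
p:=N(\f)>0,\qquad \int_\Si p\,dA=4\pi\fc .
\end{equation}

Suppose $v>0$ is smooth, with $v=1$ on $\Si$ and $v=a+b\f$ near infinity, where $a+b>0$. Then $v^4g$ is AF after a dilation of the chart at infinity. It has the same boundary metric as $g$, and the standard conformal formulas give
\begin{equation}\label{conf}
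s_{v^4g}=v^{-5}(sv-8\D v),\qquad H_{v^4g}=H+4N(v),\qquad m(v^4g)=(a+b)^2m-2b(a+b)\fc .
\end{equation}

\begin{lemma}[Miao \cite{Mi2}]\label{lem_static}
Any AF solution of \eqref{stat} satisfies $m\le\fc$.
\end{lemma}

\noindent{\bf Proof:} By the maximum principle, $u\ge\f$. The Komar formula $4\pi m=\int_\Si N(u)$, cf.~\cite[(5.2)]{AJ}, says that $u=1-m/r+o(r^{-1})$. Comparing this with the expansion of $\f$ gives the result. \qed

\medskip

The same inequality holds for minimizers. This can be seen directly, by a variant of the conformal deformation in \cite[Lemma 2.3]{AJ}.

\begin{proposition}\label{prop_def}
Let $g\in\cP(M)$ satisfy $m>\fc$. Then there is a curve $g_t\in\cP(M)$, $0\le t<t_0$, with $g_0=g$, such that $g_t=g$ on a fixed neighborhood of $\Si$ and $m(g_t)$ is strictly decreasing. If $g$ satisfies one of {\rm(H1)--(H3)}, then so does $g_t$ for small $t$.
\end{proposition}

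\noindent{\bf Proof:} Choose $\kappa\in(0,\frac12)$ with $(1-\kappa)m>\fc$. Let $\beta$ be a smooth convex function on $[0,1]$ with $\beta(x)=0$ for $x\le\kappa/2$ and $\beta(x)=x-\kappa$ for $x\ge3\kappa/2$. Set
$$g_t=v_t^4g,\qquad v_t=1-t\beta(\f).$$
The function $\D v_t=-t\beta''(\f)|d\f|^2$ is non-positive and compactly supported, so $g_t\in\cP(M)$. Also $g_t=g$ on $\{\f\le\kappa/2\}$. By \eqref{conf},
$$m(g_t)=\big(1-t(1-\kappa)\big)^2m+2t\big(1-t(1-\kappa)\big)\fc .$$
The derivative of this at $t=0$ is $2(\fc-(1-\kappa)m)<0$.

It remains to check the no-horizon conditions. The metrics $g_t$ converge to $g$ smoothly on compact sets, and all coordinate spheres outside a fixed sphere $S$ are strictly mean convex for all small $t$.

For (H1) and (H3), we argue as in \cite[Lemma 2.1]{AJ}. Suppose $g_{t_j}$ has a horizon, with $t_j\to0$. By the maximum principle it is enclosed by $S$. Minimizing area among surfaces that enclose it gives a stable embedded minimal surface, again enclosed by $S$, whose area is bounded independently of $j$. By Schoen's curvature estimate, a subsequence converges to a compact minimal surface for $g$. In case (H1) the limit surrounds $\Si$. This is a contradiction.

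Now suppose (H2) holds for $g$ but fails for $g_{t_j}$, with $t_j\to0$. Then there is a set $E_j\subset M$ of positive volume, enclosed by $S$, such that $\Om\cup E_j$ minimizes $g_{t_j}$-perimeter among all bounded enlargements of $\Om$. Its perimeter is at most $\area(\Si)$. Since $g$ satisfies (H2), $E_j$ is not contained in the neighborhood of $\Si$ on which $g_t=g$. Hence $\partial E_j$ has a point at a definite distance from $\Si$, and the density estimate for perimeter minimizers bounds the volume of $E_j$ from below, uniformly in $j$. A subsequential $L^1$ limit $E$ then has positive volume, and $\Om\cup E$ has $g$-perimeter at most $\area(\Si)$. This contradicts (H2) for $g$. \qed

\medskip

The following trace inequality is the only way in which we pass from the interior of $M$ to the boundary. Its constant does not depend on $g$.

\begin{lemma}\label{lem_trace}
If $F\in L^6(M)$ and $dF\in L^2(M)$, then
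$$\int_\Si pF^2\,dA\le\int_M|dF|^2\,dv_g .$$
\end{lemma}

\noindent{\bf Proof:} By approximation, we may assume $F$ is smooth and vanishes near infinity. The function $y=1-\f$ is positive and harmonic, so
$$\operatorname{div}\big(F^2y^{-1}\nabla y\big)=2Fy^{-1}\langle dF,dy\rangle-F^2y^{-2}|dy|^2\le|dF|^2 .$$
Integrate over $M$, using $y=1$ and $N(y)=-p$ on $\Si$. \qed

\begin{lemma}\label{lem_delta}
The function $\delta$ is continuous in the $C^2$ topology, and $\delta(\g)=0$ if and only if $\g$ is round.
\end{lemma}

\noindent{\bf Proof:} If $\g'$ is $C^2$-close to $\g$, then $\g'$ is isometric to $e^{2w}\g$ with $\sup|w|$ small. This follows from the continuous dependence of solutions of the Beltrami equation on the coefficient \cite{ES}. Since $x\mapsto\min\{1,x^2\}$ is $2$-Lipschitz, $|\delta(e^{2w}\g)-\delta(\g)|\le2\sup|w|$. This proves continuity.

Clearly $\delta$ vanishes on round metrics. Conversely, suppose $\delta(\g)=0$, and write $\g=e^{2w}\g_1$, where $\g_1$ is the standard metric on the unit sphere in $\bR^3$. Every round metric conformal to $\g_1$ is pulled back to a multiple of $\g_1$ by a M\"obius transformation $F$. Moreover $|dF|(x)=\sqrt{1-|a|^2}/(1+a\cdot x)$ for some $a\in\bR^3$ with $|a|<1$. Hence there are M\"obius transformations $F_j$, with parameters $a_j$, and constants $b_j$, such that
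$$w\circ F_j-\log(1+a_j\cdot x)+b_j\to0$$
in measure on $(S^2,\g_1)$. Passing to a subsequence, the convergence holds almost everywhere and $a_j\to a$, with $|a|\le1$.

As $w$ is bounded, the $b_j$ are bounded, and so $\log(1+a\cdot x)$ is essentially bounded. Thus $|a|<1$, and a subsequence of $F_j$ converges to a M\"obius transformation $F$. In the limit, $F^*\g$ is a constant multiple of $\g_1$. \qed

\section{The Dirac operator on the boundary}

Let $D$ be the Dirac operator of $(\Si,\g)$. We identify the spinor bundle of $\Si$ with the restriction of the spinor bundle of $M$. The sign of $D$ is chosen so that parallel spinors on $\bR^3$ restrict to solutions of $D\psi=\frac12H\psi$ on surfaces. Clifford multiplication by $N$ anticommutes with $D$. There is also a quaternionic structure $J$: an antilinear fiberwise isometry which commutes with $D$ and satisfies $J^2=-1$ and $J\psi\perp\psi$. Since $\Si$ is a sphere, $D$ is invertible.

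For a smooth function $\rho>0$ on $\Si$, consider the eigenvalue problem
\begin{equation}\label{eig}
D\psi=\lambda\rho\psi,
\end{equation}
used for compact manifolds with boundary by Hijazi--Montiel \cite{HM}. By conformal covariance, $D_{e^{2w}\g}(e^{-w/2}\psi)=e^{-3w/2}D_\g\psi$, so its eigenvalues are those of the Dirac operator of $\rho^2\g$. They are symmetric about $0$, and their reciprocals are the eigenvalues of the compact self-adjoint operator $\rho^{1/2}D^{-1}\rho^{1/2}$ on $L^2$. In particular the least positive eigenvalue $\lambda(\rho)$ depends continuously on $\rho$. B\"ar's inequality \cite{Bar} states that
\begin{equation}\label{bar}
\lambda(\rho)^2\int_\Si\rho^2\,dA\ge4\pi .
\end{equation}

Let $\cH^\pm_\rho\subset H^{1/2}(\Si)$ be the closed spans of the solutions of \eqref{eig} with $\pm\lambda>0$, and put
$$Q_\rho(\psi)=\int_\Si\big(\langle D\psi,\psi\rangle-\rho|\psi|^2\big)\,dA .$$
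If $\psi=\sum a_j\psi_j$ in an eigenbasis orthonormal for the measure $\rho\,dA$, then $Q_\rho(\psi)=\sum(\lambda_j-1)|a_j|^2$. Thus $Q_\rho\ge0$ on $\cH^+_\rho$ when $\lambda(\rho)\ge1$.

For constant $\rho$, the next result is essentially Herzlich's positive mass theorem \cite{He}. For variable $\rho$ the boundary condition need not be self-adjoint, and we use an index argument.

\begin{proposition}\label{prop_witten}
Let $g\in\cP(M)$, and suppose $\rho\ge\frac12H_\dm$ and $\lambda(\rho)\ge1$. Then there is a spinor $\Psi$ on $M$, with $|\Psi|-1\in L^6(M)$ and boundary value $\psi\in\cH^+_\rho$, such that
\begin{equation}\label{witten}
\int_M|\nabla\Psi|^2\,dv_g+Q_\rho(\psi)\le4\pi m .
\end{equation}
\end{proposition}

\noindent{\bf Proof:} Let $\cD$ be the Dirac operator of $M$. Let $\cW$ be the completion, in the norm $\|\nabla\Phi\|_{L^2}$, of the smooth spinors vanishing near infinity. By the Kato and Sobolev inequalities, $\cW\subset L^6\cap H^1_{loc}$. The trace map $\cW\to H^{1/2}(\Si)$ is bounded and onto. Fix a smooth spinor $\Psi_0$ which vanishes near $\Si$ and, near infinity, is a constant unit spinor in an asymptotic frame. For $\Phi\in\cW$ and $\Psi=\Phi+k\Psi_0$, $k\in\{0,1\}$, the Lichnerowicz--Witten identity \cite{W}, \cite{He}, \cite{BC} reads
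\begin{equation}\label{lich}
\int_M\Big(|\nabla\Psi|^2+\tfrac14s|\Psi|^2-|\cD\Psi|^2\Big)+\int_\Si\Big(\langle D\Psi,\Psi\rangle-\tfrac12H_\dm|\Psi|^2\Big)=4\pi km .
\end{equation}
It therefore suffices to find $\Phi\in\cW$ with $\cD\Phi=-\cD\Psi_0$ and $\Phi|_\Si\in\cH^+_\rho$. Note that $\cD\Psi_0\in L^2$, as $\tau>\frac12$.

Let $\Pi_\rho$ be the projection onto $\cH^-_\rho$ along $\cH^+_\rho$. It is a pseudodifferential operator of order zero, whose principal symbol is the negative spectral projection of the symbol of $\rho^{-1}D$, cf.~\cite{Se}. This symbol does not depend on $\rho$, so $\Pi_\rho-\Pi_1$ is compact on $H^{1/2}(\Si)$. Define
$$L_\rho:\cW\to L^2(M)\oplus\cH^-_1,\qquad L_\rho\Phi=\big(\cD\Phi,\ \Pi_1\Pi_\rho(\Phi|_\Si)\big).$$
Then $L_\rho$ is a compact perturbation of $L_1$, the Atiyah--Patodi--Singer problem.

We claim that $L_1$ is Fredholm with non-negative index. By \eqref{lich} with $k=0$,
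\begin{equation}\label{coer}
\|\nabla\Phi\|_{L^2}^2\le\|\cD\Phi\|_{L^2}^2+C\|\Pi_1(\Phi|_\Si)\|_{H^{1/2}}^2+C\|\Phi\|^2_{L^2(\Si)},
\end{equation}
where $C$ depends on $g$. The trace map into $L^2(\Si)$ is compact, so $L_1$ has finite-dimensional kernel and closed range.

Since the trace map is onto, the cokernel of $L_1$ is isomorphic to the space of $\Xi\in L^2(M)$ that are orthogonal to $\cD\Phi$ whenever $\Phi|_\Si\in\cH^+_1$. This boundary condition is elliptic, and it is self-adjoint because $N\cdot\cH_1^+=\cH_1^-$. By boundary regularity \cite{BB}, \cite{BC}, any such $\Xi$ is locally in $H^1$ up to $\Si$, with $\cD\Xi=0$ and $\Xi|_\Si\in\cH_1^+$. Applying \eqref{coer} to cutoffs of $\Xi$ near infinity shows that $\Xi\in\cW$. Hence $\Xi\in\ker L_1$, and the claim follows.

Thus $L_\rho$ is Fredholm with non-negative index. The form $\int_\Si\langle D\psi,\psi\rangle$ is positive definite on $\cH_1^+$ and negative definite on $\cH_\rho^-$, so these two spaces intersect trivially. Hence $\Pi_1\Pi_\rho\psi=0$ if and only if $\psi\in\cH^+_\rho$. If $L_\rho\Phi=0$, then \eqref{lich} gives $\|\nabla\Phi\|^2_{L^2}+Q_\rho(\Phi|_\Si)\le0$, and so $\Phi=0$. Therefore $L_\rho$ is injective, and consequently surjective. Solving $L_\rho\Phi=(-\cD\Psi_0,0)$ completes the proof. \qed

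\medskip

We next study almost equality in \eqref{bar}, using the following two results.

\smallskip
\noindent(a) \emph{The spinor representation of surfaces} \cite{F}. Suppose a simply connected surface carries a spinor of unit length with $D\chi=\frac12\hat H\chi$. Then it immerses isometrically in $\bR^3$ with mean curvature $\hat H$.

\smallskip
\noindent(b) \emph{The De Lellis--M\"uller theorem} \cite{DM1}, \cite{DM2}; see also \cite[Theorem 1.2]{LS}. Let $S\subset\bR^3$ be an embedded sphere of area $4\pi$, whose trace-free second fundamental form $\mathring A$ has sufficiently small $L^2$ norm. After a rigid motion, $S$ has a conformal parametrization $X$ by the unit sphere $(S^2,\g_1)$, with induced metric $e^{2\omega}\g_1$, such that
\begin{equation}\label{dlm}
\|X-\mathrm{id}\|_{W^{2,2}}+\|\omega\|_{L^\infty}\le C\|\mathring A\|_{L^2}.
\end{equation}

The relation between Dirac eigenvalues and the Willmore energy used below is well known, cf.~\cite{Am}. For a stability theorem for the related spinorial Sobolev inequality, see \cite{WZ}. From here through Section 4, $C$ denotes a universal constant, which may change from line to line.

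\begin{proposition}\label{prop_bar}
Suppose $\lambda(\rho)=1$ and $\int_\Si\rho^2\,dA\le4\pi+\e$, where $\e$ is smaller than a universal constant. Then $\g=e^{2w}\g_1$ for a round metric $\g_1$ of radius one, with
\begin{equation}\label{sig}
\|e^w\rho-1\|_{L^2(\g_1)}\le C\sqrt\e .
\end{equation}
Moreover, there is a function $\omega$ with $|\omega|\le C\sqrt\e$ and the following property. For each $\psi\in\cH^+_\rho$, there is a constant $a\ge0$ such that
\begin{equation}\label{gap}
\int_\Si\rho\big(|\psi|-a\,e^{(\omega-w)/2}\big)^2dA_\g\le2Q_\rho(\psi).
\end{equation}
\end{proposition}

\noindent{\bf Proof:} Put $\eta=\int_\Si\rho^2-4\pi$, so that $0\le\eta\le\e$ by \eqref{bar}. Let $E$ be the space of solutions of $D\chi=\rho\chi$. Choose $\chi\in E$ so that $f=|\chi|^2$ satisfies $\int_\Si f^2=4\pi$. On $\{f>0\}$, the unit spinor $f^{-1/2}\chi$ solves the equation in (a) for the metric $\hat\g=f^2\g$, with $\hat H=2\rho/f$. Applying (a) locally gives $K_{\hat\g}\le\hat H^2/4$, that is,
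\begin{equation}\label{logf}
\D\log f\ge K_\g-\rho^2\qquad\text{on }\{f>0\}.
\end{equation}

We first show that $f$ has no zeros. Suppose $f(x_0)=0$, and let $d$ be the distance to $x_0$. Then $\log f\le2\log d+O(1)$. By the Gauss--Bonnet theorem, we may solve $\D z=K_\g-\rho^2+\eta\,\delta_{x_0}$, where $\delta_{x_0}$ is the unit point mass, and $z=\frac\eta{2\pi}\log d+O(1)$. By \eqref{logf}, $\log f-z$ is subharmonic on $\{f>0\}$. Since $\eta<4\pi$, it tends to $-\infty$ at every zero of $f$, including $x_0$. This contradicts the maximum principle.

The same argument applies to every non-zero element of $E$, so evaluation at a point is injective on $E$. Thus $E$ has complex dimension two and is spanned by $\chi$ and $J\chi$. In particular, every element of $E$ has length $a\sqrt f$ for some constant $a\ge0$.

Now (a) gives an isometric immersion of $(\Si,\hat\g)$ in $\bR^3$, of area $4\pi$, with
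$$\tfrac14\int\hat H^2\,dA_{\hat\g}=4\pi+\eta,\qquad\int|\mathring A|^2\,dA_{\hat\g}=\int\big(\tfrac12\hat H^2-2K_{\hat\g}\big)\,dA_{\hat\g}=2\eta .$$
As $4\pi+\eta<8\pi$, it is an embedding, by Li--Yau \cite{LY}. Identifying $\Si$ with $S^2$ by the parametrization in (b), we have $\hat\g=e^{2\omega}\g_1$ with $|\omega|\le C\sqrt\e$. Hence
$$\g=e^{2w}\g_1,\qquad f=e^{\omega-w}.$$
Set $\sigma=e^w\rho$. Then $|\D_{\g_1}X|=e^{2\omega}\hat H=2e^\omega\sigma$, while $|\D_{\g_1}\mathrm{id}|=2$. So \eqref{sig} follows from \eqref{dlm}.

Finally we prove a spectral gap. Let $D_1$ be the Dirac operator of $\g_1$. By conformal covariance, the reciprocals of the eigenvalues of \eqref{eig} are the eigenvalues of $T=\sigma^{1/2}D_1^{-1}\sigma^{1/2}$ on $L^2(\g_1)$. The operator $D_1^{-1}$ is bounded from $L^{4/3}$ to $W^{1,4/3}\subset L^4$. Since $|\sigma^{1/2}-1|^2\le|\sigma-1|$, H\"older's inequality and \eqref{sig} give
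$$\|T-D_1^{-1}\|_{L^2\to L^2}\le C\big(1+\|\sigma^{1/2}\|_{L^4}\big)\|\sigma^{1/2}-1\|_{L^4}\le C\e^{1/4}.$$
The three largest eigenvalues of $D_1^{-1}$, with complex multiplicity, are $1,1,\frac12$. By the min-max principle, the third largest eigenvalue of $T$ is at most $\frac23$ for small $\e$. So all positive eigenvalues of \eqref{eig} other than $1$ are at least $\frac32$.

Write $\psi\in\cH^+_\rho$ as $\psi_E+\psi'$, where $\psi_E\in E$ and $\psi'$ is orthogonal to $E$ for the measure $\rho\,dA$. Then $Q_\rho(\psi)\ge\frac12\int_\Si\rho|\psi'|^2$. Since $|\psi_E|=ae^{(\omega-w)/2}$ and $\big||\psi|-|\psi_E|\big|\le|\psi'|$, this gives \eqref{gap}. \qed

\section{Proof of Theorems \ref{thm_II}--\ref{thm_stab}}

We first deduce Theorems \ref{thm_II} and \ref{thm_III} from Theorem \ref{thm_stab}, with $c_0=1/C_0$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm_II}:} Choose $\e$ with $\|H\|_{L^2}<\e<c_0\,\delta(\g)$, and let $g$ be any extension. By \eqref{bc}, $\|(H_\dm)_+\|_{L^2}\le\e$. Since $\delta(\g)>C_0\e$, Theorem \ref{thm_stab} forces $m>(1+\e)\fc$. Proposition \ref{prop_def} now gives the required deformation, so $g$ is not a minimizer. Condition \eqref{small} is $C^2$-open by Lemma \ref{lem_delta}. Density is Proposition \ref{prop_dense} below. \qed

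\medskip
\noindent{\bf Proof of Theorem \ref{thm_III}:} A solution of \eqref{stat} is scalar-flat, and satisfies $m\le\fc$ by Lemma \ref{lem_static}. So \eqref{hyp} holds for every $\e>\|H_+\|_{L^2}$, which gives the inequality. The ``only if'' statement then follows from Lemma \ref{lem_delta}. Conversely, if $\g$ is round of radius $r$ and $H\in(0,2/r)$ is constant, then $(\g,H)$ is induced on a sphere outside the horizon of the Schwarzschild metric of mass $\frac r2(1-r^2H^2/4)$. \qed

\begin{remark}\label{rem_reg}
In \cite{AJ}, static solutions are only required to be $C^{k,\alpha}$ up to $\Si$, with $k\ge3$. Theorem \ref{thm_III} holds in this class too. Such solutions are smooth in the interior in harmonic coordinates. We may therefore apply the theorem to the exteriors of smooth surfaces converging to $\Si$ in $C^3$, and pass to the limit using Lemma \ref{lem_delta}.
\end{remark}

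\noindent{\bf Proof of Theorem \ref{thm_stab}:} Since $\delta\le1$, we may assume that $\e$ is smaller than a universal constant. Norms without a subscript are taken in $L^2(\Si,\g)$. For $t\ge0$, consider the metrics
$$g^t=(1+t\f)^4g\in\cP(M).$$
By \eqref{conf}, $g^t$ has boundary metric $\g$, and its boundary mean curvature and mass are
\begin{equation}\label{gt}
H^t=H+4tp,\qquad m^t=(1+t)\big[(1+t)m-2t\fc\big].
\end{equation}
The proof has four steps.

\medskip
\noindent\emph{Step 1: An upper bound for $\|p\|$.} Miao \cite[Theorem 3.1]{Mi2} proved the following. On an orientable AF 3-manifold with non-negative scalar curvature, connected boundary $\Si$ and $H_2(M,\Si)=0$, the capacity potential satisfies
$$3\int_\Si N(\f)^2\le4\pi+\int_\Si H\,N(\f).$$
As in \cite{Mi2}, we apply this to a conformal metric, here $g^1$. Its capacity potential is $2\f/(1+\f)$, with normal derivative $2p$. This gives $12\int p^2\le4\pi+2\int(H+4p)p$, so that
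$$\|p\|^2\le\pi+\tfrac12\int_\Si Hp\le\pi+\tfrac12\e\|p\| .$$
Hence
\begin{equation}\label{pb}
\|p\|\le\sqrt\pi+\tfrac12\e .
\end{equation}

\medskip
\noindent\emph{Step 2: Choice of the weight.} Choose a smooth function $h>0$ on $\Si$ with $h\ge H$ and $\|h\|\le2\e$. Set
$$\rho_t=\tfrac12h+2tp\ \ge\ \tfrac12H^t .$$
By \eqref{bar}, $\lambda(\rho_0)\ge2\sqrt\pi/\e>1$. On the other hand, $\lambda(\rho_t)=t^{-1}\lambda(2p+h/2t)\to0$ as $t\to\infty$. So we may fix $t>0$ such that $\rho:=\rho_t$ satisfies $\lambda(\rho)=1$.

Proposition \ref{prop_witten} applies to $g^t$ and $\rho$; in particular $m^t\ge0$. By \eqref{gt} and \eqref{hyp}, $2t\le(1+t)(1+\e)$, so $t\le1+C\e$. By \eqref{bar} and \eqref{pb},
$$2\sqrt\pi\le\|\rho\|\le\e+2t\big(\sqrt\pi+\tfrac12\e\big),$$
so $t\ge1-C\e$. Returning to this last estimate and to \eqref{gt}, we conclude that
\begin{equation}\label{near}
|t-1|\le C\e,\qquad\int_\Si\rho^2\le4\pi+C\e,\qquad0\le m^t\le C\e\,\fc .
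\end{equation}
In particular Proposition \ref{prop_bar} applies, with $C\e$ in place of $\e$. Let $\g=e^{2w}\g_1$ and $\omega$ be as given there.

\medskip
\noindent\emph{Step 3: Two estimates for the length of the Witten spinor.} Let $\Psi$ be the spinor given by Proposition \ref{prop_witten} for $g^t$ and $\rho$, and let $\psi$ be its boundary value. Both terms on the left of \eqref{witten} are non-negative. By \eqref{near}, each is therefore at most $C\e\fc$.

Let $F=|\Psi|-1$. We have $|dF|^2_{g^t}\,dv_{g^t}=(1+t\f)^2|dF|_g^2\,dv_g\ge|dF|_g^2\,dv_g$. Lemma \ref{lem_trace} for $g$, together with Kato's inequality for $g^t$, gives
\begin{equation}\label{len1}
\int_\Si p\,(|\psi|-1)^2\,dA_\g\le\int_M|\nabla\Psi|^2\,dv_{g^t}\le C\e\fc .
\end{equation}
On the other hand $2tp\le\rho$, so \eqref{gap} provides a constant $a\ge0$ with
\begin{equation}\label{len2}
\int_\Si2tp\,\big(|\psi|-ae^{(\omega-w)/2}\big)^2dA_\g\le C\e\fc .
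\end{equation}
We combine these to eliminate $\psi$. Put $\theta=2tpe^w$, so that $2tp\,dA_\g=\theta e^w\,dA_{\g_1}$. Then \eqref{len1} and \eqref{len2} yield
\begin{equation}\label{key}
\int_\Si\theta\,\big(e^{w/2}-ae^{\omega/2}\big)^2dA_{\g_1}\le C\e\fc .
\end{equation}

\medskip
\noindent\emph{Step 4: Control of the conformal factor.} Since $\|e^w\rho-\theta\|_{L^2(\g_1)}=\frac12\|h\|\le\e$, it follows from \eqref{sig} that
\begin{equation}\label{theta}
\|\theta-1\|_{L^2(\g_1)}\le C\sqrt\e .
\end{equation}
By \eqref{p}, \eqref{near}, \eqref{theta} and the bound on $\omega$,
$$\int_\Si\theta e^w\,dA_{\g_1}=8\pi t\fc=8\pi\fc\,(1+O(\e)),\qquad\int_\Si\theta e^\omega\,dA_{\g_1}=4\pi\,(1+O(\sqrt\e)),$$
with universal implied constants. The triangle inequality in $L^2(\theta\,dA_{\g_1})$ and \eqref{key} now show that $a=\sqrt{2\fc}\,(1+O(\sqrt\e))$. Hence $|ae^{\omega/2}-\sqrt{2\fc}|\le C\sqrt{\e\fc}$ everywhere on $\Si$.

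Let $\bar\g=(2\fc)^2\g_1$ and $v=w-\log(2\fc)$, so that $\g=e^{2v}\bar\g$. Then \eqref{key} implies
$$\int_\Si\theta\,(e^{v/2}-1)^2\,dA_{\g_1}\le C\e .$$
By \eqref{theta}, the set $\{\theta<\frac12\}$ has $\g_1$-area at most $C\e$. Also $\min\{1,x^2\}\le7(e^{x/2}-1)^2$ for all real $x$. Therefore
$$\frac1{\area(\bar\g)}\int_\Si\min\{1,v^2\}\,dA_{\bar\g}=\frac1{4\pi}\int_\Si\min\{1,v^2\}\,dA_{\g_1}\le C\e .$$
Thus $\delta(\g)\le C\e$, and the proof is complete. \qed

\section{Remarks on Conjectures II and III}

We begin with the density statement in Theorem \ref{thm_II}.

\begin{proposition}\label{prop_dense}
Every body is a $C^0$ limit of bodies satisfying \eqref{small}.
\end{proposition}

\noindent{\bf Proof:} Let $\D v_0=-1$ on $\Om$, with $v_0=0$ on $\partial\Om$. Replacing $g_\Om$ by $(1+\eta v_0)^4g_\Om$ for small $\eta>0$, we may assume $s>0$. After a further small perturbation, $\g$ is not round.

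Choose a constant $H'$ with $0<H'<\min H$ such that $(\g,H')$ satisfies \eqref{small}. Let $d$ be the distance to $\partial\Om$, and extend $q=(H-H')/4>0$ to a collar so that it is constant along normal geodesics. Let $\zeta(d)$ be a cutoff function supported in the collar and equal to $1$ near $\partial\Om$. Set
$$v=1+\eta\,q\,\zeta(d)\big(1-e^{-d/\eta}\big).$$
Then $v^4g_\Om$ has boundary data $(\g,H')$, and converges uniformly to $g_\Om$ as $\eta\to0$. Near $\partial\Om$, where $\zeta=1$,
$$\D v=qe^{-d/\eta}\big(\D d-\eta^{-1}\big)+\eta\big(1-e^{-d/\eta}\big)\D q\le O(\eta),$$
and elsewhere $\D v=O(\eta)$. So $v^4g_\Om$ has positive scalar curvature for small $\eta$. \qed

\medskip

We do not claim that the bodies just constructed have any extension without horizons. The next result gives an open set of bodies that do, so that Conjecture II fails for them although Conjecture I holds. It is an adaptation of the collar construction of Mantoulidis--Schoen \cite{MS}.

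\begin{proposition}\label{prop_ex}
Suppose $\lambda_1(-\D_\g+K_\g)>0$; for instance, $K_\g>0$. If $H>0$ is sufficiently small in $C^2$, then $(\g,H)$ is the boundary data of a body with $s>0$ which has an extension satisfying {\rm(H1)}, {\rm(H2)} and {\rm(H3)}. All sufficiently $C^\infty$-close bodies also have such extensions.
\end{proposition}

\noindent{\bf Proof:} By \cite[Lemma 1.2]{MS}, there is a smooth path $\g(t)$, $0\le t\le1$, starting at $\g$ and equal to a fixed round metric near $t=1$, along which the area form is constant and $\lambda_1(t):=\lambda_1(-\D+K)>0$. Reparametrize it to be constant near $t=0$, and extend it evenly to $[-1,1]$. Let $\ell(t,\cdot)$ be the positive first eigenfunction with $L^2$ norm equal to a constant $\Lambda$. The metric $\g(t)+\ell^2dt^2$ on $S^2\times[-1,1]$ has scalar curvature $2\lambda_1(t)-|\dot\g|^2/4\ell^2$. Fix $\Lambda$ so large that this is positive.

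Let $q_0=\frac12H\ell(0,\cdot)$ and $b=\max q_0$. Choose a smooth even function $\zeta\le1$, compactly supported in $(-1,1)$, with $\zeta(0)=1$ and $\int\zeta=0$. Define $q$ by
$$q(0,\cdot)=0,\qquad\partial_tq=b-\zeta(t)(b-q_0)\ \ge\ q_0>0 .$$
The metric $e^{2q}\g(t)+\ell^2dt^2$ still has $s>0$ if $H$ is small in $C^2$. Its slices have mean curvature $2\partial_tq/\ell>0$, and the slice $t=0$ has data $(\g,H)$.

Near $t=\pm1$ we have $q=bt$, so the metric there has the rotationally symmetric form
$$\big(1-2\mu(r)/r\big)^{-1}dr^2+r^2\g_1,\qquad0<\mu<r/2,\qquad s=4\mu'/r^2>0 .$$
At the inner end, continue $\mu$ to $r=0$ with $0<\mu<r/2$ and $\mu'>0$ for $r>0$, and with $\mu$ a multiple of $r^3$ near $0$. At the outer end, continue it with $\mu<r/2$ and $\mu'\ge0$, and with $\mu$ eventually constant.

The result is a smooth AF metric on $\bR^3$ with $s\ge0$, foliated away from the origin by strictly mean convex spheres. It has no compact minimal surfaces, by the maximum principle. Each leaf is strictly outer-minimizing, by the divergence theorem applied to the unit normal field of the foliation. Take $\Om$ to be the region inside the slice $t=0$.

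A small perturbation of $g_\Om$ extends to a small perturbation supported inside the slice $t=\frac12$, where $s>0$. This preserves all of the properties above. \qed

\begin{remark}
For an explicit family, take the caps
$$\Om_b=\Big\{x\in\bR^4:\ \frac{x_1^2}{a_1^2}+\frac{x_2^2}{a_2^2}+\frac{x_3^2}{a_3^2}+x_4^2=1,\ \ x_4\ge b\Big\},\qquad0<b<1,$$
where $a_1,a_2,a_3>0$ are not all equal. They have positive sectional curvature and strictly convex boundary. The boundary metric is homothetic to that of a fixed non-round ellipsoid, and $H\to0$ smoothly as $b\to0$. So \eqref{small} holds for small $b$. By Proposition \ref{prop_ex}, the masses defined by (H1) and (H2) are finite. The latter is positive, since it is at least the Hawking mass of the boundary \cite{HI}. When $a_1=a_2$, the equator is a circle of critical points of $K_\g$, so the Morse hypothesis of \cite[Theorem 1.1]{A2} fails.
\end{remark}

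\begin{remark}\label{rem_sharp}
The bound $C_0\e$ in Theorem \ref{thm_stab} cannot be replaced by $o(\e)$. Let $Y\ne0$ be a spherical harmonic of degree two, and let $M_\eta=\{r\ge1+\eta Y\}\subset\bR^3$. For small $|\eta|$ there is a unique Euclidean harmonic function $U$ on $M_\eta$ with $U\to1$ at infinity and $4N(U)+H_{Eucl}U=0$ on the boundary. It depends smoothly on $\eta$, and
$$U=1+r^{-1}+\tfrac75\eta Yr^{-3}+O(\eta^2).$$
The metric $U^4g_{Eucl}$ is scalar-flat and has minimal boundary. The ratio $m/\fc$ is smooth in $\eta$, is at least $1$ by \cite{Br}, and equals $1$ at $\eta=0$. Hence $m/\fc=1+O(\eta^2)$.

The boundary metric $\g_\eta$ is isometric to $16e^{2w}\g_1$, with $w=\frac75\eta Y+O(\eta^2)$. By the argument of Lemma \ref{lem_delta}, round metrics that almost realize $\delta(\g_\eta)$ converge to $16\g_1$ as $\eta\to0$. They therefore have the form $16e^{2z}\g_1$, with $z=b+a\cdot x+O(|a|^2)$ and $a,b\to0$. Since $Y$ is orthogonal to the affine functions, $\delta(\g_\eta)\ge c\eta^2$ for some $c>0$.
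\end{remark}

We close with what is left open. We do not know whether the exponent in Theorem \ref{thm_III} is optimal among static solutions. Flat bodies satisfy $\int H^2\ge16\pi$, so Theorem \ref{thm_II} neither contains \cite[Theorem 1.2]{AJ} nor bears on the conjectures made there for general immersed flat balls. Finally, Proposition \ref{prop_ex} suggests the following test of Conjecture I.

\medskip
\noindent{\bf Question.} If $\lambda_1(-\D_\g+K_\g)<0$ and $H>0$ is sufficiently small, must every extension of $(\g,H)$ contain a minimal surface surrounding $\dm$?

\begin{thebibliography}{99}

\bibitem{AAEH} S. Alexakis, Z. An, A. Ellithy and L.-H. Huang, Existence of static vacuum extensions for Bartnik boundary data near Schwarzschild spheres, arXiv:2411.02802.

\bibitem{Am} B. Ammann, The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions, Comm. Anal. Geom. 17 (2009), 429--479.

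\bibitem{AH1} Z. An and L.-H. Huang, Existence of static vacuum extensions with prescribed Bartnik boundary data, Camb. J. Math. 10 (2022), 1--68.

\bibitem{AH2} Z. An and L.-H. Huang, Strict stability of the ADM mass and static vacuum extensions, arXiv:2609.28101.

\bibitem{A1} M. T. Anderson, Recent progress and problems on the Bartnik quasi-local mass, arXiv:1903.03822.

\bibitem{A2} M. T. Anderson, The Bartnik quasi-local mass conjectures, arXiv:2308.01202.

\bibitem{AJ} M. T. Anderson and J. L. Jauregui, Embeddings, immersions and the Bartnik quasi-local mass conjectures, Ann. Henri Poincar\'e 20 (2019), 1651--1698.

\bibitem{AK} M. T. Anderson and M. A. Khuri, On the Bartnik extension problem for the static vacuum Einstein equations, Classical Quantum Gravity 30 (2013), 125005.

\bibitem{Bar} C. B\"ar, Lower eigenvalue estimates for Dirac operators, Math. Ann. 293 (1992), 39--46.

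\bibitem{BB} C. B\"ar and W. Ballmann, Boundary value problems for elliptic differential operators of first order, Surv. Differ. Geom. 17, International Press, 2012, 1--78.

\bibitem{Ba1} R. Bartnik, New definition of quasilocal mass, Phys. Rev. Lett. 62 (1989), 2346--2348.

\bibitem{Ba2} R. Bartnik, Mass and 3-metrics of non-negative scalar curvature, Proc. ICM (Beijing, 2002), Vol. II, 231--240.

\bibitem{BC} R. Bartnik and P. T. Chru\'sciel, Boundary value problems for Dirac-type equations, J. Reine Angew. Math. 579 (2005), 13--73.

\bibitem{Br} H. L. Bray, Proof of the Riemannian Penrose inequality using the positive mass theorem, J. Differential Geom. 59 (2001), 177--267.

\bibitem{BM} G. L. Bunting and A. K. M. Masood-ul-Alam, Nonexistence of multiple black holes in asymptotically Euclidean static vacuum space-time, Gen. Relativity Gravitation 19 (1987), 147--154.

\bibitem{DM1} C. De Lellis and S. M\"uller, Optimal rigidity estimates for nearly umbilical surfaces, J. Differential Geom. 69 (2005), 75--110.

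\bibitem{DM2} C. De Lellis and S. M\"uller, A $C^0$ estimate for nearly umbilical surfaces, Calc. Var. Partial Differential Equations 26 (2006), 283--296.

\bibitem{ES} C. J. Earle and A. Schatz, Teichm\"uller theory for surfaces with boundary, J. Differential Geom. 4 (1970), 169--185.

\bibitem{F} T. Friedrich, On the spinor representation of surfaces in Euclidean 3-space, J. Geom. Phys. 28 (1998), 143--157.

\bibitem{He} M. Herzlich, A Penrose-like inequality for the mass of Riemannian asymptotically flat manifolds, Comm. Math. Phys. 188 (1997), 121--133.

\bibitem{HM} O. Hijazi and S. Montiel, A holographic principle for the existence of parallel spinor fields and an inequality of Shi--Tam type, Asian J. Math. 18 (2014), 489--506.

\bibitem{HI} G. Huisken and T. Ilmanen, The inverse mean curvature flow and the Riemannian Penrose inequality, J. Differential Geom. 59 (2001), 353--437.

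\bibitem{LS} T. Lamm and R. M. Sch\"atzle, Optimal rigidity estimates for nearly umbilical surfaces in arbitrary codimension, Geom. Funct. Anal. 24 (2014), 2029--2062.

\bibitem{LY} P. Li and S.-T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, Invent. Math. 69 (1982), 269--291.

\bibitem{MS} C. Mantoulidis and R. Schoen, On the Bartnik mass of apparent horizons, Classical Quantum Gravity 32 (2015), 205002.

\bibitem{Mi1} P. Miao, A remark on boundary effects in static vacuum initial data sets, Classical Quantum Gravity 22 (2005), L53--L59.

\bibitem{Mi2} P. Miao, Mass, capacitary functions, and the mass-to-capacity ratio, Peking Math. J.; arXiv:2207.03467.

\bibitem{R} S. Raulot, First boundary Dirac eigenvalue and boundary capacity potential, arXiv:2206.13286.

\bibitem{Se} R. T. Seeley, Complex powers of an elliptic operator, Proc. Sympos. Pure Math. 10, Amer. Math. Soc., 1967, 288--307.

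\bibitem{WZ} G. Wang and M. Zhang, Stability of spinorial Sobolev inequalities on $\mathbb S^n$, arXiv:2508.09047.

\bibitem{W} E. Witten, A new proof of the positive energy theorem, Comm. Math. Phys. 80 (1981), 381--402.

\end{thebibliography}

\end{document}
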